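\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Pp}{\mathcal{P}_1}
\newcommand{\one}{\mathbf{1}}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{hyp}{Assumption}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Price formation without convexity]{Price formation mean-field games without convexity and with storage constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the price-formation mean-field game of Gomes and Sa\'ude. We prove that the price is unique with no convexity in the state variable, with or without noise. This holds in any dimension, for non-separable costs, and for any initial distribution with a finite first moment. Moreover, the price depends Lipschitz continuously on the supply. Then, we solve the model with a hard storage constraint. With noise, we give a necessary and sufficient condition for existence and prove uniqueness. Without noise, we show that a Lipschitz supply gives a Lipschitz price and, for a battery, we obtain uniqueness under conditions that cannot be dropped.
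\end{abstract}
\maketitle

\section{Introduction}

Mean-field games (MFGs) \cite{HMC,LL} describe equilibria in large populations of optimizing agents. This paper concerns the MFG that Gomes and Sa\'ude \cite{GS} proposed for electricity markets. Each agent owns a battery and trades at a price $\varpi(t)$, which adjusts until the total demand equals a given supply $Q(t)$. The value function, $u$, and the distribution of the agents, $m$, solve
\begin{equation}\label{sys}
\begin{cases}
-u_t+H(x,\varpi(t)+Du)=\epsilon\Delta u, & u(\cdot,T)=\bar u,\\
m_t-\div\big(mD_pH(x,\varpi(t)+Du)\big)=\epsilon\Delta m, & m(0)=\bar m,\\
\int D_pH(x,\varpi(t)+Du)\,dm(t)=-Q(t).
\end{cases}
\end{equation}
In one dimension, for $H=H_0(p)-V(x)$ and smooth data, the main theorem of \cite{GS} provides a solution with a Lipschitz price. That theorem has two limitations. When $\epsilon=0$, uniqueness requires $V$ and $\bar u$ to be convex. In addition, the finite capacity of a battery, $0\le x\le 1$, is replaced by a smooth penalty.

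To our knowledge, both limitations have remained. The duality, variational, and numerical results in \cite{ABGG1,ABGG2,AG} use convexity for uniqueness. The Lipschitz bound on the price for $\epsilon=0$ was proved in detail in \cite{ABGG1}. Gevorgyan and Gomes \cite{GG} bound the viscous prices in $W^{1,1}$, uniformly in $\epsilon$, and show that their limits are Lipschitz. Closest to our work, Wang, Wu Fung, and Nurbekyan \cite{WFN} characterize prices as minimizers of a convex functional. For $\epsilon=0$, a quadratic trading cost, and an absolutely continuous $\bar m$, they prove existence and regularity with non-convex $V$ and $\bar u$. Their main theorem does not address uniqueness, and they leave constraints for future work. Constrained agents are considered in \cite{CC}, where there is no price, and in \cite{BGP}, where the price is a prescribed function of the demand. Random markets with convex costs are studied in \cite{FT,GGR}.

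We use a formulation that covers the constrained and unconstrained models at once. The state space, $K$, is either $\Rr^d$ or a compact convex subset of $\Rr^d$ with non-empty interior. The initial distribution belongs to $\Pp(K)$, the set of probability measures on $K$ with a finite first moment. A \emph{strategy} is a trading rate $\alpha$ such that
\begin{equation}\label{dyn}
X_t=X_0+\int_0^t\alpha_s\,ds+\sqrt{2\epsilon}\,W_t,\qquad X_0\sim\bar m,
\end{equation}
stays in $K$; see Section \ref{model}. Its cost is
\[
J_\varpi(\alpha)=\Ee\Big[\int_0^T\big(L(X_t,\alpha_t)+\varpi(t)\cdot\alpha_t\big)dt+\bar u(X_T)\Big],
\]
and the Hamiltonian is $H(x,p)=\sup_v\{-p\cdot v-L(x,v)\}$.

\begin{prob}\label{P}
Given $\epsilon\ge0$, $K$, $L$, $\bar u$, $\bar m\in\Pp(K)$, and $Q\in L^2(0,T;\Rr^d)$, find a price $\varpi\in L^2(0,T;\Rr^d)$ and a strategy $\alpha$ that minimizes $J_\varpi$ and satisfies $\Ee\,\alpha_t=Q(t)$ for almost every $t$.
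\end{prob}

We call $(\alpha,\varpi)$ an \emph{equilibrium}. The corresponding \emph{solution} is $(u,m,\varpi)$, where $u$ is the value function for the price $\varpi$ and $m(t)$ is the law of $X_t$.

Solutions of \eqref{sys} are understood as in \cite{GS}. The price is continuous. The function $u$ is a continuous viscosity solution, Lipschitz in $x$ uniformly in $t$, and differentiable in $x$ at $m(t)$-almost every point, for almost every $t$. Finally, $m\in C([0,T],\Pp(\Rr^d))$ is a distributional solution, and the last equation holds for almost every $t$.

Our assumptions, listed in Section \ref{AS}, are weaker than those in \cite{GS} and involve no convexity in $x$. The first result concerns the unconstrained model.

\begin{teo}\label{T1}
Let $K=\Rr^d$ and suppose that Assumptions \ref{A1}--\ref{A3} hold. Then, Problem \ref{P} has a solution for every $\epsilon\ge0$, $\bar m$, and $Q$. Moreover:
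\begin{enumerate}
\item[(a)] $u$ and $\varpi$ are unique. The prices for two supplies of $L^2$ norm at most $R$ satisfy
\[
\|\varpi-\tilde\varpi\|_{L^2}\le C_R\|Q-\tilde Q\|_{L^2},
\]
where $C_R$ depends neither on $\epsilon$ nor on $\bar m$.
\item[(b)] $m$ is unique if $\epsilon>0$, or if $\bar m$ vanishes on Lipschitz hypersurfaces. For $d=1$, the latter condition means that $\bar m$ has no atoms.
\item[(c)] If $Q$ is continuous, the solutions of Problem \ref{P} are exactly the solutions of \eqref{sys}. The function $u$ is Lipschitz and semiconcave in $x$, and
\begin{equation}\label{lip}
|\varpi(t)-\varpi(s)|\le C\big(|Q(t)-Q(s)|+\kappa|t-s|\big).
\end{equation}
Here, $\kappa=1$ if $\epsilon=0$, and $\kappa=1+\min\{\epsilon^{-1},\|D\bar m\|\}$ if $\epsilon>0$, where $\|D\bar m\|\in[0,\infty]$ is the total variation of $D\bar m$. The constant $C$ depends only on $d$, $T$, $L$, $\bar u$, $\|Q\|_{L^\infty}$, and an upper bound for $\epsilon$.
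\end{enumerate}
\end{teo}

In particular, the solution in \cite{GS} is unique for $\epsilon=0$ without the convexity assumption, and the prices there are Lipschitz uniformly in $\epsilon\in[0,1]$.

In any equilibrium, the average charge is $\bar x(t)=\int x\,d\bar m+\int_0^tQ\,ds$, which must lie in $K$. The constrained model is governed by the condition
\begin{equation}\label{I}
\bar x(t)\in\inter K\qquad\text{for all }t\in[0,T].
\end{equation}

\begin{teo}\label{T2}
Suppose that Assumptions \ref{A1}--\ref{A4} hold; in particular, $K$ is compact and $L=\ell(v)+V(x)$.
\begin{enumerate}
\item[(a)] Let $\epsilon>0$, and suppose that at least one strategy exists, as is the case if $\supp\bar m\subset\inter K$. Then, Problem \ref{P} has a solution if and only if \eqref{I} holds. This solution is unique.
\item[(b)] Let $\epsilon=0$, and suppose that \eqref{I} holds. Then, Problem \ref{P} has a solution. If $Q\in C^{0,\beta}([0,T])$ with $0<\beta\le1$, every equilibrium price belongs to $C^{0,\beta}([0,T])$.
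\item[(c)] Let $\epsilon=0$, $K=[0,1]$, and let $Q$ be Lipschitz. Suppose that $V'(0)\le V'(1)$ and that $\bar m$ has connected support and no atoms. Then, Problem \ref{P} has exactly one solution if and only if \eqref{I} holds.
\end{enumerate}
\end{teo}

\begin{rem}
Part (c) includes the singular potential described and set aside in \cite[Section 2]{GS}, that is, $V=0$ in $[0,1]$ and $V=+\infty$ elsewhere, with an arbitrary $C^2$ terminal cost. In Section \ref{LQ}, we show that none of the three conditions on $V$ and $\bar m$ in (c) can be dropped, and that atoms must be excluded in Theorem \ref{T1}(b). We also show that the regularity in (b) fails for $\epsilon>0$: the price can be unbounded even if $Q=0$.
\end{rem}

Our starting point is that $-\varpi$ is a subgradient of the least cost of absorbing the supply. This is the dual of the viewpoint in \cite{WFN}; see also \cite{ABGG1}. The least cost is convex, because strategies can be mixed. Without constraints, it is also semiconcave, because strategies can be translated. Hence, it is differentiable, and the price is unique.

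Translations are not admissible when $K$ is compact, and there we need three other arguments. For regularity, we compare trajectories with their chords and with their contractions towards the mean. For uniqueness with noise, we perturb the probability measure rather than the paths. For uniqueness in a battery, we use the fact that the reaction of the constraint is monotone in the rank of the agent. Estimating a multiplier by deforming competitors is an idea known from incompressible fluids \cite{AF}, MFGs with density constraints \cite{CMS}, and control problems with constraints on the law \cite{ChC}. Existence and regularity are proved in Section \ref{Es}, and uniqueness in Section \ref{Un}.

\section{The model and the planner's problem}\label{model}

A strategy consists of a filtered probability space satisfying the usual conditions, a $d$-dimensional Brownian motion $W$, an $\Ff_0$-measurable variable $X_0$ with law $\bar m$, and a progressively measurable process $\alpha$. We require that
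\[
\En(\alpha)=\Ee\int_0^T|\alpha_t|^2dt<\infty
\]
and that the paths of \eqref{dyn} lie in $K$ almost surely. The probability space is part of the strategy, so agents with the same initial state may act differently. If $\epsilon=0$, we omit $W$ and take $\Ff_t=\Ff_T$ for all $t$. The value function $u(x,t)$ is the infimum of the cost on $[t,T]$ over the strategies that start from $x$ at time $t$.

We use the following standard facts.
\begin{enumerate}
\item[(S1)] \emph{Dynamic programming} \cite{FS,HL}. Let $K=\Rr^d$ or $\epsilon=0$. For any initial law in $\Pp(K)$, the least cost is $\Ee\,u(X_0,0)$. The process $u(X_t,t)+\int_0^t(L+\varpi\cdot\alpha)ds$ is a submartingale, and it is a martingale if $\alpha$ is optimal. For $\epsilon=0$, optimality means that almost every path is optimal. If $K=\Rr^d$, then $u$ is continuous. If, in addition, $\varpi$ is continuous, $u$ is the only viscosity solution of the first equation in \eqref{sys} that is Lipschitz in $x$ uniformly in $t$.
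\item[(S2)] \emph{Superposition} \cite[Theorem 2.5]{Tr}. If a narrowly continuous curve of probability measures solves $m_t+\div(bm)=\epsilon\Delta m$ with $\iint|b|\,dm\,dt<\infty$, then $dX=b(X,t)dt+\sqrt{2\epsilon}\,dW$ has a weak solution with marginals $m(t)$.
\item[(S3)] \emph{Girsanov's theorem.} Let $\epsilon>0$. For any strategy, the law of $X$ is absolutely continuous with respect to that of $X_0+\sqrt{2\epsilon}\,W$ \cite[Chapter 7]{LS}. Two strategies with the same feedback, $\alpha_t=b(X_t,t)$, give $X$ the same law \cite[Proposition 5.3.10]{KS}.
\end{enumerate}

We write $J$ for $J_\varpi$ with $\varpi=0$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm in $L^2(0,T;\Rr^d)$. A planner who has to absorb a supply $q$ pays
\[
\Phi(q)=\inf\{J(\alpha):\ \Ee\,\alpha_t=q(t)\text{ for almost every }t\},
\]
with $\inf\emptyset=+\infty$. Two strategies can be \emph{mixed} by taking the disjoint union of their probability spaces with weights $\sigma$ and $1-\sigma$. This operation averages both the cost and the demand. Therefore, $\Phi$ is convex, whether or not $L$ and $\bar u$ are convex in $x$.

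\begin{pro}\label{dual}
A pair $(\alpha,\varpi)$ is an equilibrium if and only if $\alpha$ attains $\Phi(Q)$ and $-\varpi\in\partial\Phi(Q)$. In particular, any equilibrium strategy and any equilibrium price form an equilibrium.
\end{pro}
\begin{proof}
We have $J_\varpi(\alpha)=J(\alpha)+\langle\varpi,\Ee\,\alpha\rangle$ and, thus, $\inf J_\varpi=\inf_q\{\Phi(q)+\langle\varpi,q\rangle\}$. A strategy with demand $Q$ attains this value exactly when it attains $\Phi(Q)$ and $Q$ minimizes $\Phi+\langle\varpi,\cdot\rangle$.
\end{proof}

\section{Main assumptions}\label{AS}

We fix constants $0<\theta\le\Lambda$. The first assumption allows the trading cost to depend on the state; for example, $L=a(x)|v|^2+V(x)$.

\begin{hyp}\label{A1}
$L\in C^2(\Rr^d\times\Rr^d)$, $\theta I\le D^2_{vv}L\le\Lambda I$, and
\[
|D_vL(x,0)|\le\Lambda,\qquad|D^2_{xv}L|\le\Lambda(1+|v|),\qquad|D_xL|+|D^2_{xx}L|\le\Lambda(1+|v|^2).
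\]
\end{hyp}

\begin{hyp}\label{A2}
$\bar u\in C^2(\Rr^d)$ and $|D\bar u|+|D^2\bar u|\le\Lambda$.
\end{hyp}

The next assumption is needed only for \eqref{lip} with $\epsilon>0$ and for the uniqueness of $m$ in Theorem \ref{T2}(c).

\begin{hyp}\label{A3}
$D_vL$ is of class $C^2$, and its second derivatives are bounded on $\Rr^d\times\{|v|\le R\}$ for every $R$.
\end{hyp}

These three assumptions hold in the setting of \cite[Theorem 1]{GS}. For the constrained model, we keep the separable form used there.

\begin{hyp}\label{A4}
$K$ is compact and $L(x,v)=\ell(v)+V(x)$.
\end{hyp}

Unless we state otherwise, $C$ depends only on $d$, $T$, $\theta$, $\Lambda$, and bounds for the $L^2$ norms of the supplies and prices involved. By Taylor's formula,
\begin{equation}\label{tay}
|L(x+y,v+w)-L(x,v)-D_xL\cdot y-D_vL\cdot w|\le C\big((1+|v|^2+|w|^2)|y|^2+|w|^2\big).
\end{equation}
Let $J^0$ be the cost of the process $X_0+\sqrt{2\epsilon}\,W$, ignoring the constraint. Because $L(\cdot,0)$ and $\bar u$ are Lipschitz, every strategy satisfies
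\begin{equation}\label{coer}
\tfrac\theta4\En(\alpha)-C\le J(\alpha)-J^0\le C(1+\En(\alpha)).
\end{equation}
Finally, $v=-D_pH(x,p)$ is the solution of $p+D_vL(x,v)=0$. Hence, $H\in C^2$ and
\begin{equation}\label{Hb}
\Lambda^{-1}I\le D^2_{pp}H\le\theta^{-1}I,\quad|D_pH|\le C(1+|p|),\quad|D_xH|+|D^2H|\le C(1+|p|^2).
\end{equation}
Under Assumption \ref{A3}, the second derivatives of $D_pH$ are bounded for bounded $p$.

\section{Existence of a solution}\label{Es}

\subsection{The planner's problem}

In view of Proposition \ref{dual}, we need a minimizer and a subgradient.

\begin{pro}\label{att}
If $\Phi(q)<\infty$, then $\Phi(q)$ is attained.
\end{pro}
\begin{proof}
Take a minimizing sequence, and set $A^n_t=\int_0^t\alpha^n ds$. By \eqref{coer}, $\En(\alpha^n)$ is bounded. Thus, the laws of $(X^n_0,A^n,W^n)$ are tight for the uniform topology. By Skorokhod's theorem, we may assume that these triples converge almost surely to some $(X_0,A,W)$. The increments of $W$ are independent of the past of the triple, so $W$ is a Brownian motion for the augmented filtration of the triple. By Fatou's lemma, $A$ has a derivative, $\alpha$, with $\En(\alpha)<\infty$. The limit path stays in the closed set $K$, and $\Ee A_t=\int_0^tq\,ds$ by uniform integrability.

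The cost of the $n$-th path is at least $\frac\theta4\|\alpha^n\|^2-C'(1+\sup_t|X^n_t|)$ for some constant $C'$, and the last term is uniformly integrable. Because $L$ is convex in $v$, the cost of a path is lower semicontinuous under uniform convergence of $X^n$ and weak $L^2$ convergence of $\alpha^n$. Fatou's lemma then gives $J(\alpha)\le\Phi(q)$.
\end{proof}

\begin{pro}\label{bdd}
Suppose that $K=\Rr^d$, or that $K$ is compact, \eqref{I} holds, and a strategy exists. Then, $\Phi$ is bounded from above in a neighborhood of $Q$.
\end{pro}
\begin{proof}
If $K=\Rr^d$, the control $\alpha=q$ and \eqref{coer} give
\begin{equation}\label{Phib}
-C\le\Phi(q)-J^0\le C(1+\|q\|^2),
\end{equation}
where $C$ does not depend on $q$.

Let $K$ be compact. There is $\rho>0$ such that, for all $q$ near $Q$, the curve $z(t)=\bar x(0)+\int_0^tq\,ds$ satisfies $\overline B(z(t),2\rho)\subset K$. Let $X^*$ be the state of some strategy, driven by $W$, and let $x^*=\Ee X^*$.

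First, we confine the noise. Set $k=\pi\sqrt d/(2\rho)$, and let $Z$ solve
\begin{equation}\label{Z}
dZ^i=-2\epsilon k\tan(kZ^i)\,dt+\sqrt{2\epsilon}\,dW^i,\qquad Z_0=0.
\end{equation}
The generator maps $-\log\cos(ky)$ to $\epsilon k^2(1-\tan^2(ky))$. Hence, by It\^o's formula, $Z^i$ never reaches $\pm\pi/(2k)$, and the drift has finite energy. Thus, $|Z|\le\rho$ and, by symmetry, $\Ee Z_t=0$. If $\epsilon=0$, we take $Z=0$.

Next, we define
\[
\lambda=\big(1-|z-x^*|/\rho\big)^+,\qquad X=z+\lambda(X^*-x^*)+(1-\lambda)Z.
\]
Then, $X_0=X^*_0$, $\Ee X=z$, and the martingale part of $X$ is $\sqrt{2\epsilon}\,W$. Because $X^*$ and $Z$ are bounded, the energy of the drift of $X$ is bounded, uniformly for $q$ near $Q$. If $\lambda\in\{0,1\}$, it is clear that $X\in K$. Otherwise,
\[
X=\lambda X^*+(1-\lambda)\Big(z+Z+\lambda\rho\frac{z-x^*}{|z-x^*|}\Big)\in K.
\]
Therefore, $X$ is the state of a strategy with demand $q$, and \eqref{coer} gives the bound.
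\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2} -- part 1, existence]
If $\epsilon=0$, then $\alpha=0$ is a strategy. If $\epsilon>0$ and $\supp\bar m\subset\inter K$, then $X_0+Z$, with $\rho$ small, provides one. The convex function $\Phi$ is bounded from below and, by Proposition \ref{bdd}, bounded from above near $Q$. Hence, $\partial\Phi(Q)\ne\emptyset$, and Propositions \ref{dual} and \ref{att} yield an equilibrium.

For later use, we note that, if $K=\Rr^d$, \eqref{coer} and \eqref{Phib} bound $\|\varpi\|$ and $\En(\alpha)$ in terms of $\|Q\|$, uniformly in $\epsilon$ and $\bar m$.

It remains to see that \eqref{I} is necessary in Theorem \ref{T2}(a). Suppose that a solution exists and \eqref{I} fails. Then, $\bar x(t)\in\partial K$ for some $t$, and $X_t$ lies almost surely in a supporting hyperplane of $K$. This contradicts (S3). Indeed, $X_t$ has a density if $t>0$, and a Brownian motion that starts on a hyperplane crosses it immediately.
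\end{proof}

\subsection{The unconstrained model}

In this subsection, $K=\Rr^d$ and $(\alpha,\varpi)$ is an equilibrium. By \eqref{coer}, nearly optimal controls from any point $(x,t)$ have energy at most $C$. Using such a control from $x\pm z$, as in \cite[Propositions 1 and 2]{GS}, we get
\[
|Du|\le C,\qquad\delta_z^2u(x,t):=u(x+z,t)-2u(x,t)+u(x-z,t)\le C|z|^2.
\]
We denote by $D^+u$ the superdifferential in $x$, and we let $Y$ be the right-continuous version of
\[
Y_t=\Ee\Big[D\bar u(X_T)+\int_t^TD_xL(X_s,\alpha_s)\,ds\ \Big|\ \Ff_t\Big].
\]

\begin{pro}\label{opt}
We have $\alpha_t=-D_pH(X_t,\varpi(t)+Y_t)$ almost everywhere. For every $t$, $Y_t\in D^+u(X_t,t)$ almost surely. For $t>0$ and $|z|\le1$,
\begin{equation}\label{low}
\Ee\,\delta_z^2u(X_t,t)\ge-C\min\{t^{-1},1+\|D\bar m\|\}\,|z|^2,
\end{equation}
and $u(\cdot,t)$ is differentiable at $X_t$ almost surely.
\end{pro}
\begin{proof}
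Varying $\alpha$ along bounded progressively measurable processes gives $D_vL(X,\alpha)+\varpi+Y=0$, which is the first claim. Next, (S1), applied to $X$ and to $X+z$, and \eqref{tay} give
\[
u(X_t+z,t)\le u(X_t,t)+Y_t\cdot z+C|z|^2\Big(1+\Ee\Big[\int_t^T|\alpha|^2ds\,\Big|\,\Ff_t\Big]\Big).
\]
Almost surely, this holds for all rational $z$, and hence for all $z$. The second claim follows.

To prove \eqref{low}, we add the submartingale inequalities on $[0,t]$ for $X+h$ and $X-h$, where $h$ is deterministic, and subtract twice the equality for $X$. The first-order terms cancel. For $h(s)=sz/t$, \eqref{tay} yields $\Ee\,\delta_z^2u(X_t,t)\ge-C|z|^2/t$. For $h\equiv z$, it yields
\[
\Ee\,\delta_z^2u(X_t,t)\ge\int\delta_z^2u(x,0)\,d\bar m-C|z|^2.
\]
If $\|D\bar m\|<\infty$, the last integral equals $\int(u(x+z,0)-u(x,0))(\bar m(x)-\bar m(x+z))dx$, which is at least $-C\|D\bar m\||z|^2$. This proves \eqref{low}.

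Finally, for a unit vector $e$, semiconcavity gives
\[
\lim_{\tau\downarrow0}\tau^{-1}\delta^2_{\tau e}u=\min_{p\in D^+u}p\cdot e-\max_{p\in D^+u}p\cdot e\le0.
\]
By \eqref{low} and dominated convergence, this limit vanishes almost surely at $(X_t,t)$. Letting $e$ range over a basis, we see that $D^+u(X_t,t)$ is a singleton. For a semiconcave function, this is equivalent to differentiability \cite{CS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} -- part 2, statement (c)]
\emph{Step 1: the price is continuous.} Set
\[
\Psi_t(p)=\Ee\,D_pH(X_t,p+Y_t).
\]
By \eqref{Hb}, $\Psi_t$ is a strongly monotone bijection whose inverse is $\Lambda$-Lipschitz. By Proposition \ref{opt}, $|Y|\le C$ and $\Psi_t(\varpi(t))=-Q(t)$ almost everywhere. Thus, $\varpi$ and $\alpha$ are bounded. From now on, $C$ may depend on the quantities listed in statement (c).

The process $Y$ is right-continuous at $0$. It is continuous in probability at each $t>0$, because $D^+u$ has a closed graph and $D^+u(X_t,t)=\{Y_t\}$. Hence, $\Psi_t(p)$ is continuous in $t$. Therefore, $\varpi$ has a continuous representative, and
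\begin{equation}\label{mon}
|\varpi(t)-\varpi(s)|\le\Lambda\big(|Q(t)-Q(s)|+|\Psi_t(p)-\Psi_s(p)|\big),\qquad p=\varpi(s).
\end{equation}

\emph{Step 2: equivalence with \eqref{sys}.} By (S1), Proposition \ref{opt}, and It\^o's formula, every solution of Problem \ref{P} solves \eqref{sys}.

Conversely, let $(u,m,\varpi)$ solve \eqref{sys}. By (S1), $u$ is the value function for $\varpi$, so it is semiconcave in $x$. It also solves its equation almost everywhere and in the sense of distributions. Indeed, $u_t+\epsilon\Delta u$ is locally bounded in the viscosity sense, so $u$ is locally Lipschitz if $\epsilon=0$ and belongs to $W^{2,1}_{r,\rm loc}$ for all $r<\infty$ if $\epsilon>0$.

Let $b=-D_pH(x,\varpi+Du)$, and let $X$ be given by (S2). Denote by $u^\sigma$ and $H^\sigma$ the mollifications in $x$ of $u$ and of $H(x,\varpi+Du)$. Because $u^\sigma_t+\epsilon\Delta u^\sigma=H^\sigma$, we have
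\[
\Ee\,u^\sigma(X_T,T)-\Ee\,u^\sigma(X_0,0)=\Ee\int_0^T(H^\sigma+b\cdot Du^\sigma)(X_t,t)\,dt.
\]
By semiconcavity, $Du(\cdot,t)$ is continuous at each point where it exists. Thus, as $\sigma\to0$, the integrand converges almost everywhere to $H+b\cdot Du=-L(x,b)-\varpi\cdot b$. By dominated convergence, the strategy $b(X_t,t)$ has cost $\int u(\cdot,0)d\bar m$, so it is optimal. Its demand is $Q$.

\emph{Step 3: reduction of \eqref{lip}.} If $\epsilon=0$, then $\dot Y=-D_xL$, so $X$ and $Y$ are Lipschitz in $t$, and \eqref{lip} follows from \eqref{mon}. Let $\epsilon>0$ and $s<t$. The conditional mean of $(X_t-X_s,Y_t-Y_s)$ given $\Ff_s$ is bounded by $C(t-s)$. Hence, expanding $D_pH$ to second order, we obtain
\begin{equation}\label{red}
|\Psi_t(p)-\Psi_s(p)|\le C(t-s)+C\,\Ee|Y_t-Y_s|^2.
\end{equation}

\emph{Step 4: second derivatives.} We claim that $|D^2u|\le C/\epsilon$. Let
\[
M_z=\sup_t\|Du(\cdot+z,t)-Du(\cdot,t)\|_{L^\infty}<\infty,
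\]
and let $\tau=\min\{c\epsilon,T-t\}$, where $c$ is a small constant. By Duhamel's formula,
\[
Du(t)=e^{\epsilon\tau\Delta}Du(t+\tau)-\int_0^\tau De^{\epsilon r\Delta}\big[H(\cdot,\varpi+Du)(t+r)\big]dr.
\]
We take increments in the direction $z$ and use the bound $\|De^{\epsilon r\Delta}f\|_{L^\infty}\le C(\epsilon r)^{-1/2}\|f\|_{L^\infty}$. The first term contributes at most $C|z|/(\sqrt c\,\epsilon)$ if $\tau=c\epsilon$, and at most $\Lambda|z|$ if $t+\tau=T$. The second contributes at most $C\sqrt c\,(|z|+M_z)$. For $c$ small, this gives $M_z\le C|z|/\epsilon$, as claimed.

Because $X_t$ has a density, \eqref{low} implies that $\Ee\,\Delta u(X_t,t)\ge-C(1+\|D\bar m\|)$. Together with $D^2u\le CI$, this bounds $\Ee|D^2u(X_t,t)|$ by $C(1+\|D\bar m\|)$. Combining the two estimates, we get
\[
\epsilon\,\Ee|D^2u(X_t,t)|^2\le C\kappa.
\]
Finally, $Du$ solves a backward heat equation with a bounded source, so $Du\in W^{2,1}_{r,\rm loc}$ for all $r<\infty$. By the It\^o--Krylov formula \cite[Section 2.10]{Kr}, the martingale part of $Y_t=Du(X_t,t)$ is $\sqrt{2\epsilon}\int D^2u\,dW$. Its drift is $-D_xL$, which is bounded. Thus, $\Ee|Y_t-Y_s|^2\le C\kappa(t-s)$, and \eqref{lip} follows from \eqref{mon} and \eqref{red}.
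\end{proof}

\subsection{The price under a storage constraint}

When the constraint is active, the adjoint equation contains a reaction term, and the preceding argument does not apply. Instead, we estimate the mean oscillation of the price directly. For an interval $I$, we denote by $f_I$ the average of $f$ over $I$.

\begin{pro}\label{camp}
Let $\epsilon=0$, and suppose that Assumption \ref{A4} and \eqref{I} hold. Then, there is a constant $C$, depending only on the data, such that every equilibrium price satisfies
\[
\|\varpi-\varpi_I\|_{L^2(I)}\le C\big(\|Q-Q_I\|_{L^2(I)}+|I|^{3/2}\big)
\]
for every interval $I\subset(0,T)$.
\end{pro}
\begin{proof}
Let $(\alpha,\varpi)$ be an equilibrium, and set
\[
A^2=\Ee\int_I|\alpha-\alpha_I|^2dt,\qquad B=\|\varpi-\varpi_I\|_{L^2(I)},\qquad R=\|Q-Q_I\|_{L^2(I)}.
\]

First, we replace each path on $I$ by its chord. The chord lies in $K$, has velocity $\alpha_I$, and is within $\int_I|\alpha-\alpha_I|dt$ of the path. By optimality and the uniform convexity of $\ell$, almost surely,
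\begin{equation}\label{chord}
\frac\theta2\int_I|\alpha-\alpha_I|^2dt\le-\int_I(\varpi-\varpi_I)\cdot(\alpha-\alpha_I)\,dt+\Lambda|I|^{3/2}\|\alpha-\alpha_I\|_{L^2(I)}.
\end{equation}
We take expectations and use the balance condition, $\Ee\,\alpha=Q$, to get
\begin{equation}\label{AB}
\tfrac\theta2A^2\le BR+\Lambda|I|^{3/2}A.
\end{equation}

Next, we choose $\rho>0$ such that $\overline B(\bar x(t),\rho)\subset K$ for all $t$. For $h\in H^1_0(I;\Rr^d)$, extended by zero, let
\[
\xi=h+\frac{|h|}\rho(\bar x-X)=\frac{|h|}\rho\Big(\bar x+\rho\frac h{|h|}-X\Big).
\]
By convexity, $X+\sigma\xi\in K$ for small $\sigma>0$. Moreover, $\Ee\,\xi=h$. Differentiating the cost at $\sigma=0$ and using $\int_I\dot\xi\,dt=0$, we obtain
\[
-\int_I\varpi\cdot\dot h\,dt\le\Ee\int_I\big(D\ell(\alpha)-D\ell(\alpha_I)\big)\cdot\dot\xi+DV(X)\cdot\xi\,dt.
\]
We have $|\xi|\le C|h|$, $|\dot\xi|\le C(|\dot h|+|h||Q-\alpha|)$, and $\sup|h|\le|I|^{1/2}\|\dot h\|$. Furthermore, $\En(\alpha)\le C$, because $\alpha$ attains $\Phi(Q)$. Thus, the right-hand side is at most $C(A+|I|^{3/2})\|\dot h\|$. The choice $\dot h=-(\varpi-\varpi_I)$ on $I$ gives
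\[
B\le C(A+|I|^{3/2}).
\]
Inserting this bound in \eqref{AB}, we get $A\le C(R+|I|^{3/2})$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} -- part 2, regularity in (b)]
If $Q\in C^{0,\beta}$, then Proposition \ref{camp} gives $\int_I|\varpi-\varpi_I|^2dt\le C|I|^{1+2\beta}$ for every $I$. By Campanato's theorem \cite{Ca}, which includes the case $\beta=1$, $\varpi\in C^{0,\beta}([0,T])$.
\end{proof}

\section{Uniqueness}\label{Un}

\subsection{The unconstrained model}

\begin{proof}[Proof of Theorem \ref{T1} -- part 3, statement (a), and (b) for $\epsilon=0$]
Let $\|q\|\le R$, and let $\alpha$ attain $\Phi(q)$, so that $\En(\alpha)\le C$. For $k\in L^2$ with $\|k\|\le4R$, the strategy $\alpha+k$ has demand $q+k$ and state $X+\int_0^tk\,ds$. By \eqref{tay}, there is $g(q)\in L^2$, independent of $k$, such that
\begin{equation}\label{sc}
\Phi(q+k)\le J(\alpha+k)\le\Phi(q)+\langle g(q),k\rangle+C\|k\|^2.
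\end{equation}
Hence, $g(q)$ is the only possible subgradient of $\Phi$ at $q$. By Proposition \ref{dual}, $\varpi=-g(Q)$ is unique, and so is $u$.

Now, let $k_0=\tilde Q-Q$ and $\|k\|=\|k_0\|$. The subgradient inequalities at $\tilde Q$ and at $Q$ give
\[
\Phi(\tilde Q+k)\ge\Phi(Q)+\langle g(Q),k_0\rangle+\langle g(\tilde Q),k\rangle.
\]
Comparing with \eqref{sc} for the increment $k_0+k$, we get $\langle g(\tilde Q)-g(Q),k\rangle\le4C\|k_0\|^2$. Maximizing in $k$ proves (a).

Let $\epsilon=0$. By Proposition \ref{opt}, almost surely, $Y$ is bounded and
\[
\dot X=-D_pH(X,\varpi+Y),\qquad\dot Y=D_xH(X,\varpi+Y),\qquad Y_0\in D^+u(X_0,0).
\]
By \eqref{Hb}, this vector field is Lipschitz for bounded $Y$, with the integrable constant $C(1+|\varpi(t)|^2)$. Thus, the path is determined by $X_0$ whenever $u(\cdot,0)$ is differentiable at $X_0$. The singular set of a semiconcave function is contained in countably many Lipschitz hypersurfaces \cite[Section 4.1]{CS}. Therefore, under the condition in (b), the law of $X$ is unique.
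\end{proof}

\subsection{The model with noise}

\begin{pro}\label{mnoise}
If $\epsilon>0$, then $m$ is unique, whether $K=\Rr^d$ or $K$ is compact.
\end{pro}
\begin{proof}
Let $\alpha$ be the mixture, with equal weights, of two equilibrium strategies. Then, $\alpha$ attains $\Phi(Q)$. Set $b(x,t)=\Ee[\alpha_t\,|\,X_t=x]$. The marginals of $X$ solve the Fokker--Planck equation with drift $b$. By (S2), there is a process with feedback $b$ and the same marginals. It stays in $K$ and has demand $Q$. By the uniform convexity of $L$ in $v$, its cost is at most
\[
J(\alpha)-\frac\theta2\,\Ee\int_0^T|\alpha_t-b(X_t,t)|^2dt.
\]
Hence, $\alpha_t=b(X_t,t)$ almost everywhere. Thus, the two original strategies have the same feedback, and (S3) gives the result.
\end{proof}

For the price, we need perturbations of both signs that respect the constraint. Equivalent changes of measure have this property.

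\begin{pro}\label{pnoise}
If $\epsilon>0$ and Assumption \ref{A4} holds, then the price is unique.
\end{pro}
\begin{proof}
Fix an equilibrium strategy $\alpha$. Let $\xi$ be a bounded $\Ff_T$-measurable variable with $\Ee[\xi\,|\,X_0]=0$. Set $N_t=\Ee[\xi\,|\,\Ff_t]$, and write $d\langle N,W\rangle_t=\nu_t\,dt$. Then, $\Ee\int_0^T|\nu|^2dt\le\Ee\,\xi^2$.

For $|\sigma|$ small, we multiply the probability measure by $1+\sigma\xi\ge\frac12$. The law of $X_0$ does not change, and the paths remain in $K$. By the theorems of Girsanov and L\'evy, $X$ is now the state of a strategy with control
\[
\alpha^\sigma=\alpha+\frac{\sigma\sqrt{2\epsilon}\,\nu}{1+\sigma N}.
\]
Its demand is $Q+\sigma q$, where $q(t)=\Ee[N_t\alpha_t+\sqrt{2\epsilon}\,\nu_t]$. Because $D^2\ell\le\Lambda I$,
\begin{align*}
J(\alpha^\sigma)&=\Ee\Big[\int_0^T(1+\sigma N)\big(\ell(\alpha^\sigma)+V(X)\big)dt+(1+\sigma\xi)\bar u(X_T)\Big]\\
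&\le J(\alpha)+c\,\sigma+O(\sigma^2)
\end{align*}
for some $c\in\Rr$. By Proposition \ref{dual}, $\alpha$ is optimal for every equilibrium price. Since $\sigma$ can have either sign, every such price satisfies $\langle\varpi,q\rangle=-c$.

Let $\delta$ be the difference of two equilibrium prices, and let $S=\int_0^T\delta\cdot dX$. Then,
\[
\Ee[\xi S]=\langle\delta,q\rangle=0.
\]
As $\xi$ is arbitrary, $S$ is almost surely a function of $X_0$. However, if $\delta\ne0$, then, under the law of $X_0+\sqrt{2\epsilon}\,W$, the functional $S$ is a non-degenerate Gaussian variable independent of $X_0$. It thus agrees with any given function of $X_0$ only on a null set. This contradicts (S3), so $\delta=0$.
\end{proof}

Propositions \ref{mnoise} and \ref{pnoise} complete the proofs of Theorems \ref{T1} and \ref{T2}(a).

\subsection{The deterministic battery}

In this subsection, $\epsilon=0$, $K=[0,1]$, and Assumption \ref{A4} holds. We begin with the problem of a single agent. For related regularity results, see \cite{CCC}.

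\begin{pro}\label{single}
Let $\varpi$ be Lipschitz, and let $\Gamma$ be the set of optimal paths on $[0,T]$, with any initial point.
\begin{enumerate}
\item[(i)] $u(\cdot,0)$ is Lipschitz. The set $\Gamma$ is bounded in $C^{1,1}$, compact in $C^1$, and closed under pointwise suprema and infima of arbitrary non-empty families.
\item[(ii)] For $\gamma\in\Gamma$ and almost every $t$,
\[
\begin{cases}
\ell''(\dot\gamma)\ddot\gamma=V'(\gamma)-\dot\varpi&\text{if }0<\gamma(t)<1,\\
\dot\gamma=\ddot\gamma=0,\quad\dot\varpi\le V'(0)&\text{if }\gamma(t)=0,\\
\dot\gamma=\ddot\gamma=0,\quad\dot\varpi\ge V'(1)&\text{if }\gamma(t)=1.
\end{cases}
\]
Moreover, $\ell'(\dot\gamma(T))+\varpi(T)+\bar u'(\gamma(T))$ is non-negative if $\gamma(T)<1$ and non-positive if $\gamma(T)>0$.
\item[(iii)] For all but countably many $x$, the optimal paths from $x$ have the same initial velocity.
\end{enumerate}
\end{pro}
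\begin{proof}
(i) Given a path $\gamma$ from $x$, let $\zeta$ be the projection of $\gamma+y-x$ onto $[0,1]$. Then, $|\zeta-\gamma|\le|x-y|$ and $\dot\zeta\in\{\dot\gamma,0\}$ almost everywhere. The non-negative function $\ell(v)-\ell(0)-\ell'(0)v$ vanishes at $0$, so its integral does not increase when $\gamma$ is replaced by $\zeta$. After we integrate $(\varpi+\ell'(0))(\dot\zeta-\dot\gamma)$ by parts, the other terms of the cost change by $O(|x-y|)$. Thus, $u(\cdot,0)$ is Lipschitz.

Inequality \eqref{chord} holds for each $\gamma\in\Gamma$ and gives $\|\dot\gamma-\dot\gamma_I\|_{L^2(I)}=O(|I|^{3/2})$, uniformly in $\gamma$. By Campanato's theorem, $\Gamma$ is bounded in $C^{1,1}$. It is closed in $C^1$, because $u(\cdot,0)$ is continuous.

If $\gamma,\zeta\in\Gamma$, the paths $\gamma\wedge\zeta$ and $\gamma\vee\zeta$ have the same pair of initial points and the same total cost as $\gamma$ and $\zeta$. Hence, both are optimal. By compactness, this property passes from finite families to arbitrary ones.

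(ii) We vary $\gamma$ upwards in the set $\{\gamma<1\}$ and downwards in the set $\{\gamma>0\}$. This shows that $V'(\gamma)-\dot\varpi-\ell''(\dot\gamma)\ddot\gamma$ is non-negative in the first set and non-positive in the second. Variations concentrated near $T$ give the terminal conditions. Finally, $\dot\gamma=\ddot\gamma=0$ almost everywhere in any level set of $\gamma$.

(iii) Let $\gamma\in\Gamma$ start at $x\in(0,1)$. Variations supported near $t=0$ show that $-\ell'(\dot\gamma(0))-\varpi(0)$ is a Fr\'echet supergradient of $u(\cdot,0)$ at $x$. If there are two distinct supergradients at $x$, then $x$ is a strict local maximum of $y\mapsto u(y,0)-ry$ for some rational $r$. There are only countably many such points.
\end{proof}

In the next two propositions, we assume that $Q$ is Lipschitz and that \eqref{I} holds. By Theorem \ref{T2}(b), all equilibrium prices are then Lipschitz.

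\begin{pro}\label{pbat}
The price is unique if both of the following conditions hold:
\begin{enumerate}
\item[(i)] $V'(0)\le V'(1)$, or $Q\ne0$ almost everywhere;
\item[(ii)] $\supp\bar m$ is connected, or $\bar u'(0)\le\bar u'(1)$.
\end{enumerate}
\end{pro}
\begin{proof}
Let $\varpi$ and $\tilde\varpi$ be equilibrium prices, and fix an equilibrium strategy. By Proposition \ref{dual}, almost every path is optimal for both prices. By Fubini's theorem, for almost every $t$, the relations in Proposition \ref{single}(ii) hold almost surely for both prices. Fix such a $t$.

If $m(t)$ charges $(0,1)$, the first relation gives $\dot\varpi(t)=\dot{\tilde\varpi}(t)$. Otherwise, by \eqref{I}, $m(t)$ charges both endpoints. Then, $Q(t)=0$, and both derivatives lie in $[V'(1),V'(0)]$. In view of (i), $\varpi-\tilde\varpi$ is a constant, $c$.

If $m(T)$ charges $(0,1)$, the terminal condition gives $c=0$. Otherwise, $X_T\in\{0,1\}$, and both values have positive probability. Comparing the costs of a path under the two prices, we get
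\[
u(X_0,0)-\tilde u(X_0,0)+cX_0=cX_T.
\]
Thus, the continuous function $u(x,0)-\tilde u(x,0)+cx$ maps $\supp\bar m$ onto $\{0,c\}$. If the support is connected, then $c=0$.

Alternatively, we observe that $\dot\gamma(T)\le0$ if $\gamma(T)=0$, and $\dot\gamma(T)\ge0$ if $\gamma(T)=1$. The terminal conditions then place both $-\ell'(0)-\varpi(T)$ and $-\ell'(0)-\tilde\varpi(T)$ in $[\bar u'(1),\bar u'(0)]$. If $\bar u'(0)\le\bar u'(1)$, we again get $c=0$.
\end{proof}

The uniqueness of $m$ is more delicate. Paths can merge at an endpoint and separate later, so an initial point need not determine its optimal path. We show that the balance condition resolves this ambiguity.

\begin{pro}\label{mbat}
If $V'(0)\le V'(1)$ and $\bar m$ has no atoms, then $m$ is unique.
\end{pro}
\begin{proof}
Fix an equilibrium price $\varpi$, and let $m$ and $\tilde m$ correspond to two equilibrium strategies. Both are optimal for $\varpi$. For $a\in(0,1)$, consider the quantile
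\[
\gamma_a(t)=\min\{x:\ m(t)([0,x])\ge a\},
\]
and define $\tilde\gamma_a$ similarly. Let $\eta$ be the law of the first state process, which is concentrated on $\Gamma$. At each time,
\[
\gamma_a=\inf\Big\{\sup_{\gamma\in S}\gamma:\ S\subset\Gamma\text{ Borel},\ \eta(S)\ge a\Big\};
\]
at time $t$, the infimum is attained by $S=\{\gamma\in\Gamma:\gamma(t)\le\gamma_a(t)\}$. By Proposition \ref{single}(i), $\gamma_a\in\Gamma$. Likewise, $\tilde\gamma_a\in\Gamma$.

Set $w_a=\gamma_a-\tilde\gamma_a$. Then, $w_a(0)=0$. Because $\bar m$ has no atoms, Proposition \ref{single}(iii) gives $\dot w_a(0)=0$ for almost every $a$. Moreover, $m(t)$ and $\tilde m(t)$ both have mean $\bar x(t)$. Hence, $\int_0^1w_a\,da=0$ for all $t$, and
\begin{equation}\label{zero}
\int_0^1\ddot w_a(t)\,da=0\qquad\text{for almost every }t.
\end{equation}

By Proposition \ref{single}(ii), each $\gamma\in\Gamma$ solves
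\[
\ddot\gamma=F(t,\gamma,\dot\gamma)-f_0(t)\one_{\{\gamma=0\}}+f_1(t)\one_{\{\gamma=1\}},
\]
where
\[
F(t,x,v)=\frac{V'(x)-\dot\varpi(t)}{\ell''(v)},\qquad f_0=\frac{(V'(0)-\dot\varpi)^+}{\ell''(0)},\qquad f_1=\frac{(\dot\varpi-V'(1))^+}{\ell''(0)}.
\]
By Assumption \ref{A3}, $F$ is Lipschitz in $(x,v)$ for bounded $v$, uniformly in $t$. Thus, $\ddot w_a=G_a+r_a$, where $|G_a|\le C'(|w_a|+|\dot w_a|)$ for some constant $C'$, and
\[
r_a=-f_0\big(\one_{\{\gamma_a=0\}}-\one_{\{\tilde\gamma_a=0\}}\big)+f_1\big(\one_{\{\gamma_a=1\}}-\one_{\{\tilde\gamma_a=1\}}\big).
\]

Fix $t$. Because $V'(0)\le V'(1)$, at most one of $f_0(t)$ and $f_1(t)$ is non-zero. Because quantiles are monotone in $a$, the sets $\{a:\gamma_a(t)=0\}$ and $\{a:\tilde\gamma_a(t)=0\}$ are nested. The same holds at the endpoint $1$. Therefore, $a\mapsto r_a(t)$ does not change sign, and \eqref{zero} gives
\[
\int_0^1|r_a|\,da=\Big|\int_0^1r_a\,da\Big|=\Big|\int_0^1G_a\,da\Big|.
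\]
Consequently,
\[
\int_0^1|\ddot w_a|\,da\le2C'\int_0^1(|w_a|+|\dot w_a|)\,da.
\]
By Gronwall's inequality, $w_a\equiv0$ for almost every $a$; that is, $m=\tilde m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} -- part 3, statement (c)]
If \eqref{I} holds, a solution exists by (b), and it is unique by Propositions \ref{pbat} and \ref{mbat}.

Conversely, let $(\alpha,\varpi)$ be an equilibrium, and suppose that \eqref{I} fails. Then, $\bar x(t_0)\in\{0,1\}$ for some $t_0$, and $t_0>0$ because $\bar m$ has no atoms. Say $\bar x(t_0)=0$; the other case is symmetric. Adding $\sigma\one_{(0,t_0)}$ to the price, with $\sigma>0$, adds $\sigma(\Ee X_{t_0}-\bar x(0))$ to the cost of any strategy. The strategy $\alpha$ minimizes this term as well. Hence, $\varpi+\sigma\one_{(0,t_0)}$ is an equilibrium price for every $\sigma>0$.
\end{proof}

\begin{rem}
If $t_0<T$, all but at most one of these prices are discontinuous. Thus, \eqref{I} cannot be dropped from the regularity statement in Theorem \ref{T2}(b).
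\end{rem}

\section{Linear-quadratic examples}\label{LQ}

We now show the limits of Theorems \ref{T1} and \ref{T2}. In all the examples, $d=1$, $\ell(v)=v^2/2$, and $Q=0$. In the first three, $\epsilon=0$.

\subsection{An atom}
Let $K=\Rr$ or $K=[0,1]$, $T=1$, $V=0$, and $\bar m=\delta_{1/2}$. Choose $\bar u(y)\ge-\frac12(y-\frac12)^2$, with equality in $[0,1]$. At the price $\varpi=0$, every straight path from $\frac12$ to a point of $[0,1]$ is optimal. Any distribution of endpoints with mean $\frac12$ clears the market. Thus, $m$ is not unique.

\subsection{A gap in the support}
Let $K=[0,1]$, $T=1$, $V=0$, and $\bar u(y)=y(1-y)$ in $K$. Let $\bar m$ have a smooth density that is symmetric about $\frac12$ and vanishes in $(\frac14,\frac34)$. At a constant price $c$, an agent at $x$ moves along a straight path to the minimizer of the strictly concave function
\[
y\mapsto\tfrac12(y-x)^2+y(1-y)+c(y-x).
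\]
This minimizer is $0$ if $x<\frac12+c$ and $1$ if $x>\frac12+c$. By symmetry, every constant $c\in(-\frac14,\frac14)$ is an equilibrium price.

\subsection{A potential with $V'(0)>V'(1)$}
Let $K=[0,1]$, $T=5$, $V(x)=\frac12x(1-x)$ in $K$, and $\bar u=0$. Let $\bar m$ be uniform. We claim that every $\varpi\in C^1_c((4,5))$ with $|\dot\varpi|\le\frac1{32}$ is an equilibrium price.

The cost of a path on $[4,5]$ is $\int_4^5(\frac12\dot\gamma^2+V(\gamma)-\dot\varpi\gamma)dt$. It vanishes if $\gamma\equiv0$ or $\gamma\equiv1$, and it is never negative. Indeed, if $\gamma$ avoids $\frac12$, let $y=\min\{\gamma,1-\gamma\}$. Then, $|\int\dot\varpi\gamma|=|\int\dot\varpi y|$ and $y\le4V(\gamma)$. If $\gamma$ takes the value $\frac12$, then either it stays in $[\frac14,\frac34]$ or it moves by at least $\frac14$. In both cases, $\int_4^5(\frac12\dot\gamma^2+V)dt\ge\frac1{32}$.

Next, consider a minimizer of $\int_0^4(\frac12\dot\gamma^2+V(\gamma))dt$ with a given initial point. It must touch $\{0,1\}$, because the second variation, $\int_0^4(\dot\phi^2-\phi^2)dt$, is negative for $\phi=\sin(\pi t/4)$. After touching, it stays at rest. Its constant extension to $[0,5]$ is therefore optimal for each of the above prices. A symmetric choice of these paths has zero demand, which proves the claim.

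\subsection{An unbounded price}
Let $\epsilon=\frac12$, $K=[0,1]$, and $V=\bar u=0$. Let $\bar m$ be uniform in $[0,\frac12]$. To obtain a strategy, we take $X=\frac12+Z$, where $Z$ solves the equation in \eqref{Z} with $k=\pi$ and $Z_0=X_0-\frac12$. Its energy is finite because $\log\cos(\pi Z_0)$ is integrable. By Theorem \ref{T2}(a), there is a unique price. We show that it is unbounded.

Suppose that $\varpi$ is bounded. Let $R_x$ be the law of $x-\int_0^t\varpi\,ds+W_t$. Let $\phi(x,t)$ be the probability that a process with the same dynamics, started from $x$ at time $t$, stays in $K$ until time $T$. We have
\[
J_\varpi(\alpha)=\tfrac12\Ee\int_0^T|\alpha+\varpi|^2dt-\tfrac12\|\varpi\|^2.
\]
By F\"ollmer's formula \cite{Fo}, an agent at $x$ thus minimizes the entropy relative to $R_x$ among the laws of $K$-valued paths. The minimizer is $R_x$ conditioned to stay in $K$, whose drift is $-\varpi+\phi_x/\phi$. Hence, the balance condition becomes
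\begin{equation}\label{bal}
\varpi(t)=\Ee\big[(\phi_x/\phi)(X_t,t)\big].
\end{equation}

The function $\phi$ solves $\phi_t+\frac12\phi_{xx}-\varpi\phi_x=0$ and vanishes at $x=0$ and $x=1$. By boundary regularity and Hopf's lemma \cite{Li}, $\phi_x$ is continuous in $[0,1]\times[0,T/2]$ and positive at $x=0$. Thus, there are $c,r>0$ such that $\phi_x/\phi\ge c/x$ for $x<r$ and $t\le T/2$, and $\phi(x,0)\ge cx$ for $x\le\frac12$.

For $t\le T/2$, the contribution of $\{X_t\ge r\}$ to \eqref{bal} is bounded in absolute value by a constant times
\[
\int\frac{R_x(\text{the path reaches }[r,1]\text{ before }0)}{\phi(x,0)}\,d\bar m(x).
\]
This integral is finite, because the numerator is $O(x)$ for a bounded drift. On the other hand, $\int_0^rx^{-1}d\bar m=\infty$. By Fatou's lemma, the contribution of $\{X_t<r\}$ tends to $+\infty$ as $t\to0$. This contradicts the boundedness of $\varpi$.

\section{Conclusions and extensions}

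In the unconstrained model, convexity in the state plays no role in the uniqueness of the price. It matters for the distribution only when there is no noise and $\bar m$ charges a hypersurface. With a storage constraint, the model is solvable whenever the average charge stays away from the boundary and a strategy exists. Without noise, a Lipschitz supply then gives a Lipschitz price.

Three questions remain open. First, for $\epsilon=0$ and a compact $K$ in dimension $d\ge2$, we proved existence and regularity, but we have no uniqueness criterion; Section \ref{LQ} shows that some condition is needed. Second, for $\epsilon>0$ and a compact $K$, we only know that $\varpi\in L^2$. The last example rules out a global bound, but not regularity in the open interval $(0,T)$. Finally, we have not treated a random supply. Since mixing and translation can be carried out conditionally on a common noise, our method may also remove convexity assumptions in that setting.

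\begin{thebibliography}{99}

\bibitem{AF} L. Ambrosio and A. Figalli, On the regularity of the pressure field of Brenier's weak solutions to incompressible Euler equations, \emph{Calc. Var. Partial Differential Equations} 31 (2008).

\bibitem{ABGG1} Y. Ashrafyan, T. Bakaryan, D. Gomes, and J. Gutierrez, A duality approach to a price formation MFG model, arXiv:2109.01791.

\bibitem{ABGG2} Y. Ashrafyan, T. Bakaryan, D. Gomes, and J. Gutierrez, A variational approach for price formation models in one dimension, arXiv:2204.01398.

\bibitem{AG} Y. Ashrafyan and D. Gomes, A fully-discrete semi-Lagrangian scheme for a price formation MFG model, arXiv:2403.02785.

\bibitem{BGP} J. F. Bonnans, J. Gianatti, and L. Pfeiffer, A Lagrangian approach for aggregative mean field games of controls with mixed and final constraints, arXiv:2103.10743.

\bibitem{Ca} S. Campanato, Propriet\`a di h\"olderianit\`a di alcune classi di funzioni, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).

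\bibitem{CC} P. Cannarsa and R. Capuani, Existence and uniqueness for mean field games with state constraints, in \emph{PDE Models for Multi-Agent Phenomena}, Springer INdAM Ser. 28, 2018.

\bibitem{CCC} P. Cannarsa, R. Capuani, and P. Cardaliaguet, $C^{1,1}$-smoothness of constrained solutions in the calculus of variations with application to mean field games, \emph{Math. Eng.} 1 (2019).

\bibitem{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

\bibitem{CMS} P. Cardaliaguet, A. R. M\'esz\'aros, and F. Santambrogio, First order mean field games with density constraints: pressure equals price, \emph{SIAM J. Control Optim.} 54 (2016).

\bibitem{ChC} L.-P. Chaintron and G. Conforti, Regularity and stability for the Gibbs conditioning principle on path space via McKean--Vlasov control, arXiv:2410.23016.

\bibitem{FS} W. H. Fleming and H. M. Soner, \emph{Controlled Markov Processes and Viscosity Solutions}, 2nd ed., Springer, 2006.

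\bibitem{Fo} H. F\"ollmer, Random fields and diffusion processes, in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XV--XVII}, Lecture Notes in Math. 1362, Springer, 1988.

\bibitem{FT} M. Fujii and A. Takahashi, A mean field game approach to equilibrium pricing with market clearing condition, \emph{SIAM J. Control Optim.} 60 (2022).

\bibitem{GG} Y. Gevorgyan and D. Gomes, A Riesz-map preconditioned extragradient method for price formation in mean field games, arXiv:2610.13934.

\bibitem{GGR} D. Gomes, J. Gutierrez, and R. Ribeiro, A random-supply mean field game price model, arXiv:2109.01478.

\bibitem{GS} D. A. Gomes and J. Sa\'ude, A mean-field game approach to price formation in electricity markets, arXiv:1807.07088.

\bibitem{HL} U. G. Haussmann and J.-P. Lepeltier, On the existence of optimal controls, \emph{SIAM J. Control Optim.} 28 (1990).

\bibitem{HMC} M. Huang, R. P. Malham\'e, and P. E. Caines, Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle, \emph{Commun. Inf. Syst.} 6 (2006).

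\bibitem{KS} I. Karatzas and S. E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{Kr} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007).

\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{LS} R. S. Liptser and A. N. Shiryaev, \emph{Statistics of Random Processes I}, 2nd ed., Springer, 2001.

\bibitem{Tr} D. Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, \emph{Electron. J. Probab.} 21 (2016).

\bibitem{WFN} X. Wang, S. Wu Fung, and L. Nurbekyan, A primal-dual price-optimization method for computing equilibrium prices in mean-field games models, arXiv:2506.04169.

\end{thebibliography}

\end{document}
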